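\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\val}{{\mathrm{val}}}
\newcommand{\sgn}{{\mathrm{sgn}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\SO}{{\mathrm{SO}}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\title[Bessel models]{A double coset basis for the Iwahori component of Bessel model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the split group $\SO_{2n+1}$ over a $p$-adic field of odd residual characteristic, and $H$ its Iwahori Hecke algebra.
Chan and Savin proved that the Iwahori component of a special Bessel model space of $G$ is induced from a character of a finite
subalgebra of $H$. We give a short proof, in which the standard basis of the induced module is matched with functions supported on
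single double cosets. It needs no Jacquet modules, Bernstein presentation or character sums, and it covers the unramified and
ramified models at once.
\end{abstract}

\maketitle

\section{Introduction}

Bessel models of odd orthogonal groups go back to Novodvorsky and Piatetski-Shapiro \cite{NPS} and to Bump, Friedberg and
Furusawa \cite{BFF}. Brubaker, Bump and Friedberg \cite{BBF} related them to a character of a finite Hecke algebra, and
Chan and Savin \cite{CS} then determined the whole Iwahori component of the model space. We recall the setting.
Let $k_0$ be a $p$-adic field whose residue field has odd order $q$, and let $G$ be the split group $\SO_{2n+1}(k_0)$.
Let $P=LN$ be the standard parabolic subgroup with $L=(k_0^{\times})^{n-1}\times \PGL_2(k_0)$. A quadratic field extension $k$ of $k_0$
gives a compact torus $T_k=k^{\times}/k_0^{\times}$ in $\PGL_2(k_0)$, which fixes a generic character of $N$. If $k$ is unramified, we extend
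this character trivially across $T_k$ to a character $\chi$ of $S=T_kN$. If $k$ is ramified, we extend it by the two unramified characters of
$T_k$ and obtain characters $\chi^{+}$ and $\chi^-$. The Bessel model spaces are the representations of $G$ compactly induced from these characters.

\smallskip

Let $I$ be an Iwahori subgroup of $G$. Its Hecke algebra $H$ has generators $t_0,\ldots,t_n$, subject to the braid relations of type
$\widetilde C_n$, to $t_0^2=1$, and to $(t_i+1)(t_i-q)=0$ for $i\geq 1$. As in the introduction of \cite{CS}, let $H_0$ and $H_n$ be the subalgebras
obtained by omitting $t_0$ and $t_n$, respectively. Let $\sgn'$ be the character of $H_0$ with $t_n\mapsto q$, and $\epsilon^{\pm}$ the characters
of $H_n$ with $t_0\mapsto\pm1$, where $t_1,\ldots,t_{n-1}$ go to $-1$ in each case. The main theorem of \cite{CS} consists of the isomorphisms
of $H$-modules
\[
(\ind_S^G\chi)^I\cong H\otimes_{H_0}\sgn' \qquad\text{and}\qquad (\ind_S^G\chi^{\pm})^I\cong H\otimes_{H_n}\epsilon^{\pm},
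\]
for $k$ unramified and ramified, respectively. (That paper also has a separate result on restricting the Steinberg representation of
$\SO_{2n+2}$, which we do not consider.)

The proof in \cite{CS} computes a Jacquet module by a Bruhat filtration, identifies it with the Iwahori component by the
Borel--Casselman theorem for smooth representations, and applies the Bernstein decomposition of $H$. A character sum then gives the action of the
finite subalgebra, and the ramified case is sketched. The method comes from \cite{CS1}, on the Gelfand--Graev representation, and is
also the one followed in the recent paper of Luo \cite{L}.

\smallskip

Here we replace these steps by one lemma on double cosets. Let $f_0$ be the $I$-fixed function supported on $SI$. For $w$ in a certain
Weyl chamber we show that $SIwI=SwI$. Hence $t_{w^{-1}}\ast f_0$ is supported on a single double coset, and it is non-zero because $t_{w^{-1}}$ is invertible.
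No other double coset supports a function, so we obtain a basis. Beyond this, only the basic structure theory of Iwahori subgroups is used.
As a by-product, the isomorphism is described on the standard basis.

The function $f_0$ and the choice of $I$ are those of \cite{CS}, and Lemma \ref{L:rank1} is a variant of the rank one decompositions used there.
The idea of comparing bases has a precedent in the work of Arkhipov and Bezrukavnikov on Whittaker functions over $\mathbb F_q((t))$
\cite[\S 1.1, Lemmas 2 and 4]{AB}. Our way of obtaining the eigenvalue $-1$ is the analogue for functions of an argument in their Lemma 4.
The proof of Lemma \ref{L:cosets}(ii) adapts the known decomposition of $G$ under the groups $N(I\cap L)$ and $I$, see \cite{GHKR}.
None of these results is assumed below.

\section{Basic case}

Let $O$ be the ring of integers of $k_0$ and $\varpi$ a uniformizer. Write $k=k_0(\sqrt a)$, where $a$ is a non-square unit or a uniformizer,
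and put $\nu=\val(a)$. Thus $\nu=0$ if $k$ is unramified and $\nu=1$ if $k$ is ramified. In $M=\PGL_2(k_0)$ consider the element and the Iwahori subgroup
\[
\xi=\begin{pmatrix}0&1\\ a&0\end{pmatrix},\qquad
I_M=\text{ the image of }\begin{pmatrix}O^{\times}&a^{-1}\varpi O\\ aO&O^{\times}\end{pmatrix}.
\]
We identify $k$ with the matrix algebra $k_0[\xi]$, so that $T_k\subset M$. Put $K=I_M\cup I_M\xi I_M$. If $\nu=0$, then $K=\PGL_2(O)$ and $[K:I_M]=q+1$.
If $\nu=1$, then $\xi$ normalizes $I_M$ and $[K:I_M]=2$. Let $\bar B_M\subset M$ be the lower triangular subgroup.

\begin{lemma}\label{L:rank1}
We have $K=T_k\,(I_M\cap\bar B_M)$.
\end{lemma}

\begin{proof}
The ring of integers of $k$ is $O[\xi]$. Its units map to $K$ if $\nu=0$ and to $I_M$ if $\nu=1$. The group $k^{\times}$ is generated by the units
together with $\varpi$ or $\xi$, respectively, so $T_k\subset K$. As $T_k$ is transitive on the $k_0$-lines in $k$, we have $M=T_k\bar B_M$, and therefore
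$K=T_k(K\cap\bar B_M)$. Finally, $K\cap \bar B_M\subset I_M$. This is clear if $\nu=0$. If $\nu=1$, it holds because every matrix in $\xi I_M$
has a non-zero upper right entry.
\end{proof}

From now on $\chi$ stands for any of the three characters of the introduction. On $T_k$ it is trivial if $\nu=0$. If $\nu=1$, it is trivial on the image of
the units, which is $T_k\cap I_M$, and $\chi^{\pm}(\xi)=\pm1$. In every case $\chi$ is trivial on $T_k\cap I_M$.

\section{The Hecke algebra}

Realize $G$ on the space with basis $v_0,v_{\pm1},\ldots,v_{\pm n}$ and quadratic form $y_0^2+\sum_{i=1}^n y_iy_{-i}$. Let $T$ be the diagonal torus.
We regard the roots $\pm e_i\pm e_j$ and $\pm e_i$ as functions on $E=\mathbb R^n$, with $e_i(z)=z_i$, and fix a Chevalley pinning $x_{\alpha}:k_0\to G$.
The simple roots $\alpha_i=e_i-e_{i+1}$ $(i<n)$ and $\alpha_n=e_n$ define a Borel subgroup $TU$. The group $N$ corresponds to the positive roots other than $e_n$,
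and $\bar N$ denotes its opposite. The factor $M$ of $L$ acts by conjugation on
\[
y_nv_n+y_0v_0+y_{-n}v_{-n}=\begin{pmatrix}y_0&y_n\\ y_{-n}&-y_0\end{pmatrix}
\]
and fixes the other basis vectors. Thus $x_{\pm e_n}(t)$ are the elementary matrices in $M$, and $T_k$ is the stabilizer in $M$ of $v_n+av_{-n}$.

\smallskip

The extended affine Weyl group $W=N_G(T)/T(O)$ acts on $E$ as the Coxeter group of type $\widetilde C_n$ whose walls are given by $z_i\pm z_j\in\mathbb Z$
and $2z_i\in\mathbb Z$. It permutes the chambers simply transitively. We choose the chamber
\[
C:\quad \frac{\nu-1}{2}<z_1<\cdots<z_n<\frac{\nu}{2}
\]
and let $I$ be the corresponding Iwahori subgroup. This is no restriction, since all choices are conjugate. For $w\in W$, the group $wIw^{-1}$ contains $T(O)$, and
\begin{equation}\label{E:root}
x_{\alpha}(t)\in wIw^{-1}\iff \alpha+\val(t)>0\ \text{ on } wC.
\end{equation}
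In particular $I\cap M=I_M$. Let $r_0,\ldots,r_n$ be the reflections in the walls of $C$, in the order of the inequalities above, and let $\ell$ be the
length function they define. Since $\xi x_{e_n}(t)\xi^{-1}=x_{-e_n}(at)$, the element $\xi$ represents $r_n$. Let $W_M\subset W$ be the extended affine Weyl group of $M$.
It changes only the coordinate $z_n$, and it is transitive on the intervals $(j/2,(j+1)/2)$, $j\in\mathbb Z$.

Let $t_w\in H$ be the characteristic function of $IwI$, where $I$ has volume one. We use the following standard facts; see \cite{IM} and \cite{HKP},
and \cite{GS} for the description by the diagram $\widetilde C_n$.

\begin{enumerate}[(a)]
\item (Bruhat and Iwasawa decompositions) $G=\bigsqcup_{w\in W}IwI=UWI$ and $M=I_MW_MI_M$. The set $J_i=I\cup Ir_iI$ is a group, and $J_iwI=IwI\cup Ir_iwI$.
\item (Iwahori factorization) $I=(I\cap N)\,I_MT(O)\,(I\cap\bar N)$. The groups $I\cap N$ and $I\cap \bar N$ are generated by the elements $x_{\alpha}(t)$ they contain,
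and $I_M$ is generated by such elements and $T(O)\cap M$.
\item The $t_w$ form a basis of $H$, they are invertible, and $t_wt_{w'}=t_{ww'}$ if $\ell(ww')=\ell(w)+\ell(w')$.
\end{enumerate}

The index $[Ir_iI:I]$ equals $q$, except for the reflection in the wall $z_1=-1/2$ (if $\nu=0$) or $z_n=1/2$ (if $\nu=1$), where it equals $1$.
In the notation of the introduction, therefore, $t_{r_i}=t_i$ if $\nu=0$, and $t_{r_i}=t_{n-i}$ if $\nu=1$. Let $W_f$ be the finite group generated by $r_1,\ldots,r_n$,
and $H_f$ the span of the $t_w$ with $w\in W_f$. Then $H_f$ is $H_0$ if $\nu=0$ and $H_n$ if $\nu=1$. Put
\begin{align*}
W^+&=\{w\in W: z_n<\nu/2\text{ on } wC\},\\
D&=\{w\in W: z_1<\cdots<z_n<\nu/2\text{ on } wC\}.
\end{align*}
Exactly one of $w$ and $r_nw$ lies in $W^+$. Moreover, $w\in D$ if and only if none of the walls of $r_1,\ldots,r_n$ separates $wC$ from $C$. So $D$ is the set of
minimal length representatives of $W_f\backslash W$. Every element of $W$ is then a product $w^{-1}y$ with $w\in D$, $y\in W_f$ and the lengths adding, and (c) gives
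\begin{equation}\label{E:span}
H=\sum_{w\in D}t_{w^{-1}}H_f.
\end{equation}

\section{Special Bessel models}

Let $\psi$ be a character of $k_0$ that is trivial on $\varpi O$ but not on $O$. For $u\in N$, let $u_{i,j}$ be the coefficient of $v_i$ in $uv_j$.
As in \cite[\S 4]{CS}, the character $\chi$ is given on $N$ by
\[
\chi(u)=\psi(u_{1,2}+\cdots+u_{n-1,n}+a\,u_{n-1,-n}).
\]
(If $n=1$, then $N$ is trivial.) For a suitable choice of signs in the pinning, $\chi(x_{\alpha_i}(t))=\psi(t)$ for $i<n$ and $\chi(x_{e_{n-1}+e_n}(t))=\psi(at)$,
while $\chi$ is trivial on the other root groups in $N$.

Let $\Pi=\ind_S^G\chi$. Then $\Pi^I$ is the space of right $I$-invariant functions $f$ on $G$, supported on finitely many double cosets $SgI$, such that
$f(sg)=\chi(s)f(g)$ for $s\in S$. The algebra $H$ acts by
\[
(t_w\ast f)(g)=\sum_{h\in IwI/I}f(gh).
\]

\subsection{Double cosets}

\begin{lemma}\label{L:cosets}
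\begin{enumerate}[\upshape(i)]
\item If $w\in W^+$, then $NKwI=SwI$.
\item $G$ is the disjoint union of the double cosets $SwI$ with $w\in W^+$.
\item If $w\in D$, then $SIwI=SwI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $I_M\cap\bar B_M$ is generated by $T(O)\cap M$ and $x_{-e_n}(aO)$. Since $z_n<\nu/2\leq\nu$ on $wC$, it lies in $wIw^{-1}$ by \eqref{E:root}.
Lemma \ref{L:rank1} now gives $KwI=T_kwI$.

(ii) As $U\subset NM$, we have $G=NMWI$. Each coset in $W_M\backslash W$ contains an element $w$ such that $z_n$ lies in the same interval $(j/2,(j+1)/2)$
on $wC$ as on $C$. Then $I_M\subset wIw^{-1}$ by \eqref{E:root}, so
\[
MwI=I_MW_MI_M\,wI=I_MW_M\,wI.
\]
Hence $G=NKWI$. Since $r_n$ is represented in $K$, we may replace $W$ by $W^+$, and (i) gives $G=SW^+I$.

For disjointness, suppose that $w'\in swI$ with $s\in S$ and $w,w'\in W^+$. Take
$c=(\varpi^{m(n-1)},\ldots,\varpi^{2m},\varpi^{m})$ in the center $(k_0^{\times})^{n-1}$ of $L$. It contracts $N$, so for large $m$ we have
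$csc^{-1}\in T_k(I\cap N)\subset J_n$. Then $cw'\in J_n\,cwI$, and (a) shows that $cw'$ equals $cw$ or $r_ncw$ in $W$. Since $c$ commutes with $r_n$ and
$r_nw\notin W^+$, we get $w'=w$.

(iii) Let $z^0=(\nu/2,\ldots,\nu/2)$, a vertex of $C$. If $x_{\alpha}(t)\in I\cap\bar N$, then $\alpha$ is negative and $\alpha(z^0)+\val(t)\geq0$.
For $z\in wC$, all simple roots are negative on $z-z^0$, so $\alpha(z)>\alpha(z^0)$. Thus $I\cap\bar N\subset wIw^{-1}$ by \eqref{E:root}.
By (b) and (i), $IwI\subset NI_MwI\subset SwI$.
\end{proof}

\subsection{The Iwahori component}

By \eqref{E:root}, $x_{\alpha_i}(t)\in I$ with $i<n$ implies $\val(t)>z_{i+1}-z_i>0$ for $z\in C$. Likewise, $x_{e_{n-1}+e_n}(t)\in I$ implies
$\val(at)>\nu-z_{n-1}-z_n>0$. So $\chi$ is trivial on $I\cap N$, and hence on $S\cap I=(T_k\cap I_M)(I\cap N)$. It follows that there is a unique
$f_0\in\Pi^I$ supported on $SI$ with $f_0(1)=1$.

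On the other hand, $\chi$ is non-trivial on $x_{\alpha_i}(O)$ for $i<n$. Therefore, if $f\in\Pi$ is right invariant under a subgroup $J$, then
\begin{equation}\label{E:vanish}
x_{\alpha_i}(O)\subset gJg^{-1}\ \text{ for some } i<n\quad\Longrightarrow\quad f=0\text{ on } SgJ.
\end{equation}

\begin{prop}\label{P:basis}
The functions $t_{w^{-1}}\ast f_0$, $w\in D$, form a basis of $\Pi^I$. The support of $t_{w^{-1}}\ast f_0$ is $SwI$.
\end{prop}

\begin{proof}
If $w\in W^+$ is not in $D$, then $\alpha_i>0$ on $wC$ for some $i<n$. So $x_{\alpha_i}(O)\subset wIw^{-1}$, and all of $\Pi^I$ vanishes on $SwI$ by \eqref{E:vanish}.
If $w\in D$, then $t_{w^{-1}}\ast f_0$ is supported in $SIwI=SwI$, and it is non-zero because $t_{w^{-1}}$ is invertible. Up to a scalar, a double coset
supports at most one element of $\Pi^I$. The proposition follows from Lemma \ref{L:cosets}(ii).
\end{proof}

\begin{theorem}[Chan--Savin]
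Let $\epsilon=\sgn'$ if $k$ is unramified, and $\epsilon=\epsilon^{\pm}$ if $k$ is ramified and $\chi=\chi^{\pm}$. Then $h\otimes1\mapsto h\ast f_0$
defines an isomorphism of $H$-modules
\[
H\otimes_{H_f}\epsilon\cong\Pi^I.
\]
In particular, $\Pi^I$ is projective.
\end{theorem}

\begin{proof}
We first check that $H_f$ acts on $f_0$ by $\epsilon$. Let $1\leq i<n$. The element $1+t_{r_i}$ is the characteristic function of $J_i$, so $(1+t_{r_i})\ast f_0$ is right
$J_i$-invariant and supported in $SJ_i$. But $\alpha_i>0$ on $r_iC$, so $x_{\alpha_i}(O)\subset r_iIr_i^{-1}\subset J_i$. By \eqref{E:vanish} with $g=1$, the function is zero.
Thus $t_{r_i}\ast f_0=-f_0$.

Next, $K\subset J_n$, $K\cap I=I_M$ and $[K:I_M]=[J_n:I]$. Hence $J_n=KI$, which equals $T_kI$ by Lemma \ref{L:rank1}. So $t_{r_n}\ast f_0$ is supported in $SJ_n=SI$,
and is the multiple of $f_0$ by the scalar $\sum_{h\in Ir_nI/I}f_0(h)$. If $\nu=0$, this sum has $q$ terms, each equal to $1$ because $f_0=1$ on $T_kI$.
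If $\nu=1$, it has the single term $\chi^{\pm}(\xi)=\pm1$. In both cases the scalar is $\epsilon(t_{r_n})$.

The map in the theorem is therefore a well defined homomorphism of $H$-modules. By \eqref{E:span}, its source is spanned by the elements $t_{w^{-1}}\otimes1$ with $w\in D$.
By Proposition \ref{P:basis}, it takes this family to a basis of $\Pi^I$, so it is an isomorphism. Finally, $H_f$ is semisimple, being the Hecke algebra of the compact group
$IW_fI$ with respect to $I$. So $\epsilon$ is a projective $H_f$-module, and the module induced from it is projective over $H$.
\end{proof}

\end{document}
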